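# Greedy is asymptotically optimal for dynamic three-way barter exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamic barter model of Anderson, Ashlagi, Gamarnik and Kanoria, one agent arrives per period, each agent wants each other agent's item with probability $p$, and agents leave through short exchange cycles. We prove their conjecture on three-way exchange. As $p\to0$, the greedy policy has mean waiting time $(\sqrt{\ln(3/2)}+o(1))\,p^{-3/2}$, and no online policy achieves a smaller constant. For cycles of length at most $k$, we determine the waiting time of greedy to first order. We also show that it is within a factor $1+O(1/k)$ of every policy, including policies that know the future.

## 1. Introduction

### The model

Fix $k\ge3$ and $p\in(0,1)$. Agent $t$ arrives in period $t=1,2,\dots$ and joins a pool. The initial pool $P_0$ is a fixed finite set of further agents, with arbitrary arcs among them. Every other ordered pair of distinct agents is an arc of the compatibility digraph $G$ independently with probability $p$.

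An *exchange* is a directed cycle of length between $2$ and $k$. After each arrival, a *policy* removes a possibly empty family of disjoint exchanges from the pool. Let $P_t$ be the pool at the end of period $t$, and let $X_t=|P_t|$.

Let $\mathcal F_t$ be generated by an independent random seed and the arcs among all agents who have arrived by period $t$.

- A policy is *online* if its decision in period $t$ is $\mathcal F_t$-measurable.
- A *clairvoyant* policy may use all of $G$.
- An online policy is *greedy* if it removes one exchange containing the new arrival whenever there is one, and removes nothing else. Ties may be broken by any online rule.

The total waiting time up to period $T$ is $\sum_{t<T}X_t$, so the mean wait per arrival is
$$W_T=\frac1T\sum_{t=0}^{T-1}\mathbb E X_t .$$
Write $\underline W=\liminf_T W_T$ and $\overline W=\limsup_T W_T$. Throughout,
$$n=p^{-k/(k-1)},\qquad f(x)=1-e^{-x^{k-1}},\qquad a_k=\Big(\ln\frac{k}{k-1}\Big)^{1/(k-1)},$$
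so that $f(a_k)=1/k$. Asymptotic notation refers to $p\to0$ with $k$ fixed, unless stated otherwise.

### Previous results

Anderson, Ashlagi, Gamarnik and Kanoria [1, 2] introduced this model, motivated by kidney exchange. With two-way exchanges only, they showed that greedy has waiting time $(\ln2+o(1))p^{-2}$ and that this is optimal.

For $k=3$ they proved that greedy has waiting time $O(p^{-3/2})$. They proved a lower bound $\Omega(p^{-3/2})$ only for *monotone* policies. Roughly, these are policies under which deleting an arc between two waiting agents cannot make either of them leave earlier. They conjectured, in our paraphrase, that greedy has waiting time $(\sqrt{\ln(3/2)}+o(1))p^{-3/2}$ and that no policy, monotone or not, does better.

For a chain started by an altruistic donor, the optimal order is $1/p$ [2]. Blum and Mansour [3] gave efficient algorithms of this order and a lower bound of $1/(2p)$. Ashlagi, Burq, Jaillet and Manshadi [4] studied two-way exchanges and chains with two types of agents. Recent work on multi-way stochastic matching [5, 6] concerns stability with finitely many types. I know of no improvement on [1, 2] for $k=3$, and of no corresponding theorem for $k\ge4$.

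### New results

All error terms below are uniform over policies and initial pools.

**Theorem 1 (greedy).** For every $k\ge3$ and every greedy policy,
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\,|X_t-a_kn|=o(n).$$
In particular, $\underline W$ and $\overline W$ both equal $(a_k+o(1))\,p^{-k/(k-1)}$.

Let $\nu_t$ be the largest number of disjoint exchanges left in $P_t$, and let $\nu=\liminf_T\frac1T\sum_{t<T}\mathbb E\nu_t$.

**Theorem 2 (all online policies).** For $k=3$, every online policy satisfies
$$\underline W\ \ge\ (1-o(1))\Big(\sqrt{\ln(3/2)}\;p^{-3/2}+\frac{\nu}{7}\Big).$$

**Theorems 1 and 2 together prove the conjecture.** The term $\nu/7$ gives more: a policy that holds back $\Omega(n)$ disjoint exchanges on average is worse than greedy by a constant factor.

Both theorems also apply to steady-state means. To see this, start the market from a sample of its stationary regime and use Fatou's lemma, after truncating $X_t$ for the upper bound.

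**Theorem 3 (clairvoyant policies).** Suppose $P_0=\emptyset$.

(a) For every $k\ge3$, every clairvoyant policy satisfies
$$\underline W\ge\Big(\frac{k-1}{k}\,k^{-1/(k-1)}-o(1)\Big)p^{-k/(k-1)}.$$

(b) If cycles of every length and one altruistic chain are allowed, every clairvoyant policy satisfies $\underline W\ge p^{-1}-3p^{-1/2}-1$.

Thus the optimal waiting time is $\Theta(p^{-k/(k-1)})$ for every $k$. Since $a_k^{k-1}\le1/(k-1)$, greedy is asymptotically within a factor
$$\Big(\frac k{k-1}\Big)^{k/(k-1)}=1+\frac1k+O(k^{-2})$$
of the clairvoyant optimum. Part (b) asymptotically doubles the lower bound of [3].

I do not prove that $a_k$ is the optimal online constant when $k\ge4$. That question remains open.

### Method

Our fluid viewpoint is shared with Blanchet, Reiman, Shah, Wein and Wu [7], who study two-sided markets with random utilities. They separate the law of an arrival's best option from the queueing dynamics. In their heavy-tailed case, an extreme-value limit gives an arrival an acceptable partner with probability $1-e^{-cx}$, where $x$ is the scaled population. A fluid balance equation then determines $x$.

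In [7], this separation rests on an assumption that the best option depends on the past only through the population size. That assumption fails for $k\ge3$. A new cycle uses arcs inside the pool, and the policy has already seen and acted on those arcs.

Section 2 shows that the separation still holds asymptotically, simultaneously for every subset of recent arrivals. An arrival closes an exchange with such a set of size $xn$ with probability $f(x)+o(1)$. The fluid equation for greedy is therefore $\dot x=1-kf(x)$, with equilibrium $a_k$. For $k=3$, this balance is the heuristic behind the conjecture.

The lower bound needs a second idea. When $k=3$, at least a third of all arrivals must close an exchange, so $f(X_t/n)$ must average about $1/3$ or more. But $f$ is convex near $a_3\approx0.637$, and an oscillating pool can meet this requirement with a smaller mean. For example, alternating between $x=0$ and $x=1$ meets it with mean $0.53$. Section 3 rules out such gains by maintaining a set of agents that meets every exchange in the pool.

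## 2. The decoupling lemma

Let $H$ be a digraph on a vertex set $V$. Add a new vertex $v$, with each arc to or from $V$ present independently with probability $p$. For $B\subseteq A\subseteq V$, let $q_H(A,B)$ be the probability that there is a cycle
$$v\to u_0\to u_1\to\dots\to u_j\to v,\qquad 0\le j\le k-2,\quad u_0\in A,\quad u_1,\dots,u_j\in B.$$
In particular, $q_H(B,B)$ is the probability that $v$ forms an exchange with members of $B$. Let $s_H$ be the probability that $v$ lies on a cycle of length less than $k$. Define
$$\operatorname{err}(H)=s_H+\max_{B\subseteq A\subseteq V}\Big|\,q_H(A,B)-1+\exp\Big(-\frac{|A||B|^{k-2}}{n^{k-1}}\Big)\Big|.$$

**Lemma 4.** Fix $\omega\ge1$. Let $H$ be a random digraph on $N\le\omega n$ vertices, with independent arcs of probability $p$. Then $\mathbb E\operatorname{err}(H)\le\varepsilon(p,\omega)$, where $\varepsilon(p,\omega)\to0$ as $p\to0$.

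*Proof.* Passing to an induced subgraph cannot increase $\operatorname{err}$, so assume $N=\lfloor\omega n\rfloor$. Put $D=np=p^{-1/(k-1)}$. Then $D\to\infty$, $n=D^k$ and $p=D^{1-k}$. Implicit constants may depend on $k$ and $\omega$.

A union bound gives $\mathbb Es_H\le\sum_{j=2}^{k-1}N^{j-1}p^j=O(1/D)$.

We claim that the following hold with probability $1-o(1)$.

1. All in-degrees and out-degrees are at most $\Delta=2\omega D$.
2. For all $S,B\subseteq V$, the number of arcs from $S$ to $B$ is within $nD^{3/4}$ of $p|S||B|$.
3. At most $D^{2k-3}$ pairs of distinct walks with $k-2$ arcs have the same start and the same end.

Property 1 follows from the Chernoff bound, since $N$ is polynomial in $D$. For property 2, each count is binomial with mean $p|S||B|+O(D)$ and variance $O(nD)$. Bernstein's inequality bounds each failure probability by $\exp(-\Omega(nD^{1/2}))$, and there are only $4^N$ pairs $(S,B)$.

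For property 3, consider the union of two such walks as an undirected multigraph, with one edge per distinct arc. It is connected. It is not a tree, because then both walks would be the unique path between their ends. So it has $r$ vertices and $r'$ arcs with $r\le r'\le2k-4$. There are $O(1)$ possible patterns, and each has at most $N^rp^{r'}=O(D^{2k-4})$ copies in expectation. Markov's inequality gives property 3.

Fix $H$ with these properties, and fix $B\subseteq A\subseteq V$. Let $d_B(u)$ be the number of arcs from $u$ to $B$. Apply property 2 to the set where $d_B(u)\ge p|B|$ and to its complement. This gives
$$\sum_{u\in V}\big|d_B(u)-p|B|\big|\le2nD^{3/4}.$$
Let $w_j$ count the walks $u_0\to\dots\to u_j$ with $u_0\in A$ and all later vertices in $B$. At most $\Delta^{j-1}$ walks with $j-1$ arcs end at any given vertex. Hence
$$\big|w_j-p|B|\,w_{j-1}\big|\le2nD^{3/4}\Delta^{j-1}.$$
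Since $w_0=|A|$, induction gives $w_j=|A|(p|B|)^j+O(nD^{j-1/4})$.

Let $\mathcal R$ be the set of pairs (start, end) of these walks, over all $0\le j\le k-2$. By property 3,
$$w_{k-2}-D^{2k-3}\le|\mathcal R|\le\sum_{j\le k-2}w_j.$$
Using $p^2nD^{k-2}=1$ and $p^k=n^{1-k}$, we obtain
$$p^2|\mathcal R|=\frac{|A||B|^{k-2}}{n^{k-1}}+O(D^{-1/4}).\tag{1}$$

Every walk contains a path with the same ends, possibly a single vertex. So a cycle counted by $q_H(A,B)$ exists exactly when one of the events $\{v\to u,\ u'\to v\}$ with $(u,u')\in\mathcal R$ occurs. Each of these events has probability $p^2$. By property 1, each shares an arc with $O(D^{k-2})$ others, and each overlapping pair has joint probability $p^3$. The sum $\Sigma$ of these joint probabilities is therefore $O(|\mathcal R|D^{k-2}p^3)=O(1/D)$.

The Harris and Janson inequalities [8, Chapter 8] bound the probability that none of the events occurs:
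$$(1-p^2)^{|\mathcal R|}\le1-q_H(A,B)\le\exp(-p^2|\mathcal R|+\Sigma).$$
Together with (1), this shows that the maximum in $\operatorname{err}(H)$ is $O(D^{-1/4})$. When properties 1–3 do not all hold, that maximum is at most $1$. ∎

## 3. The lower bound for three-way exchange

In this section $k=3$, so $f(u)=1-e^{-u^2}$. Put
$$a=a_3=0.6367\ldots,\qquad g_0=\frac a2+\frac1{4a}=0.7109\ldots$$
We use only the numerical facts $2/5\le a^2\le1/2$ and $a\le g_0\le5/7$. For real $z$, define
$$g(z)=\min\{g_0,\ (g_0-z/2)_+\}.$$
This function is nonincreasing and $\frac12$-Lipschitz, with values in $[0,g_0]$.

**Lemma 5.** For all $u,m\ge0$,
$$u+\tfrac67m+g(u-2m)\,\big(1-3f(u)\big)\ \ge\ a.$$

*Proof.* Note that $1-3f(u)=2(e^{a^2-u^2}-1)$.

*Case $u\le a$.* Put $t=a-u$ and $w=a^2-u^2=t(2a-t)$, so that $at\le w\le1/2$. Then
$$1-3f(u)\ge w(2+w)\ge0,\qquad g(u-2m)\ge g(u)=\frac1{4a}+\frac t2.$$
Using $t\le w/a$ and $a^2\ge2/5$,
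$$\Big(\frac1{4a}+\frac t2\Big)(2a-t)=\frac12+\frac w2-\frac t{4a}\ge\frac12-\frac w8.$$
Therefore
$$g(u-2m)(1-3f(u))\ge t\Big(\frac12-\frac w8\Big)(2+w)=t\Big(1+\frac w4-\frac{w^2}8\Big)\ge t,$$
which proves this case.

*Case $u>a$.* Put $t=u-a$, $b=3f(u)-1$ and $\gamma=g(u-2m)$. The claim is immediate if $\gamma=0$. Otherwise $\gamma\le\gamma_1+m$, where
$$\gamma_1=g_0-\frac u2=\frac1{4a}-\frac t2.$$
It therefore suffices to show that
$$\Lambda(\gamma)=t+\tfrac67(\gamma-\gamma_1)_+-\gamma b\ \ge0\qquad\text{for all }\gamma\in[0,g_0].$$
Since $\Lambda$ is piecewise linear, we need only check the two endpoints and, if $\gamma_1>0$, the breakpoint $\gamma_1$. Clearly $\Lambda(0)>0$.

Suppose $\gamma_1>0$. Since $b=2(1-e^{-t(2a+t)})\le2t(2a+t)$ and $2a>1$,
$$\gamma_1b\le t\Big(\frac1{2a}-t\Big)(2a+t)=t\Big(1+\frac t{2a}-2at-t^2\Big)\le t.$$
So $\Lambda(\gamma_1)\ge0$.

For the remaining endpoint we use $f(u)\le2u/3$, valid for all $u>0$. Indeed, $f(u)/u$ tends to $0$ at both $0$ and $\infty$. At its maximum $e^{u^2}=1+2u^2$, which forces $u>1$. The maximum value is then $2u/(1+2u^2)<2/3$. Consequently
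$$\Lambda(g_0)=\tfrac{10}7u-a+g_0-3g_0f(u)\ge\big(\tfrac{10}7-2g_0\big)u+(g_0-a)\ge0.\qquad∎$$

### Proof of Theorem 2

Fix an online policy and $\omega\ge1$, and put $L=\lceil\omega n\rceil$.

**Marking.** We place permanent marks on agents. The marks are only for the analysis and do not affect the policy. All initial agents are marked. Period $t+1$ has three steps.

1. Agent $t+1$ is marked if it forms an exchange with unmarked members of $P_t$.
2. The policy removes its chosen exchanges.
3. Agent $t+1-L$ is marked if it exists, is still in the pool, and is unmarked.

*Every exchange in the pool contains a marked agent.* Otherwise its last member to arrive would have been marked in step 1.

Let $U_t$ and $M_t$ be the numbers of unmarked and marked agents in $P_t$. Then $X_t=U_t+M_t$ and $\nu_t\le M_t$. Define
$$Z_t=U_t-2M_t,$$
and write $u_t,m_t,z_t$ for $U_t/n,\ M_t/n,\ Z_t/n$. The three steps affect $Z$ as follows.

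- Step 1 changes $Z$ by $-2$ if the arrival is marked, and by $+1$ otherwise.
- Step 2 cannot decrease $Z$. Each removed exchange has at least one marked agent and at most two unmarked agents.
- Step 3 changes $Z$ by $-3J_{t+1}$, where $J_{t+1}$ is the indicator that a mark is placed in that step.

An agent marked in step 3 of period $t$ belongs to each of $P_{t-L},\dots,P_{t-1}$. Hence
$$L\sum_{t=1}^TJ_t\le\sum_{t<T}X_t.\tag{2}$$

Let $H_t$ be the subgraph of $G$ induced by the last $\min(t,L)$ arrivals, including those who have left. Put $e_t=\operatorname{err}(H_t)$. Lemma 4 gives $\mathbb Ee_t\le\varepsilon:=\varepsilon(p,2\omega)$. All unmarked members of $P_t$ lie in $H_t$. So, whatever the policy has done,
$$\Pr(t+1\text{ is marked in step 1}\mid\mathcal F_t)\le f(u_t)+e_t.\tag{3}$$

**The potential.** Let $\varphi(z)=\int_0^zg(r)\,dr$. This function is nondecreasing and $1$-Lipschitz, and it is bounded above by $g_0^2<1$. Since $g$ is $\frac12$-Lipschitz, for $|d|\le2$ we have
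$$n\varphi(z+d/n)-n\varphi(z)\ge g(z)\,d-1/n.$$
Combine this with (3) and the effects of the three steps, and then apply Lemma 5:
$$
\begin{aligned}
\mathbb E\big[n\varphi(z_{t+1})-n\varphi(z_t)+3J_{t+1}\,\big|\,\mathcal F_t\big]
&\ge g(u_t-2m_t)\big(1-3f(u_t)\big)-3e_t-\frac1n\\
&\ge a-\frac{X_t}n+\frac{M_t}{7n}-3e_t-\frac1n .
\end{aligned}
$$
Take expectations, sum over $t<T$, and multiply by $n/T$. Using (2), $\varphi<1$ and $M_t\ge\nu_t$, we get
$$\Big(1+\frac3\omega\Big)W_T\ \ge\ (a-3\varepsilon)n-1+\frac1{7T}\sum_{t<T}\mathbb E\nu_t-\frac{n^2(1-\varphi(z_0))}T.$$
Let $T\to\infty$. Finally, let $\omega=\omega(p)$ tend to infinity slowly enough that $\varepsilon(p,2\omega)\to0$. This choice does not depend on the policy. ∎

## 4. The greedy policy

Let $k\ge3$ be arbitrary, write $a=a_k$, and fix a greedy policy. Lemma 4 says nothing about arcs among agents who have waited a very long time. We must therefore also show that such agents do not accumulate, however ties are broken.

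Fix $\omega\ge1$, let $L=\lceil\omega n\rceil$, and consider a block of periods $s+1,\dots,s+L$. Call the members of $P_s$ *old*, and call the arrivals in the block *young*. For $s\le t\le s+L$, let $O_t$ and $Y_t$ be the numbers of old and young agents in $P_t$. Put
$$o_t=\min(O_t/n,1),\qquad y_t=Y_t/n,\qquad R=O_s-O_{s+L}.$$
Define
$$V(y)=\sqrt{1+(y-a)^2},\qquad \Gamma(y)=V'(y)\,(kf(y)-1).$$
On $[0,\infty)$, the function $\Gamma$ is nonnegative, and it is bounded away from zero outside every neighbourhood of $a$. Write $\mathbb E_s$ for expectation given $\mathcal F_s$, and set $\eta=\varepsilon(p,2(k+2)\omega)+1/n$.

**Lemma 6.** There is a constant $C\ge1$, depending only on $k$, such that
$$\sum_{t=s}^{s+L-1}\mathbb E_s[\Gamma(y_t)+o_t]\le C\,(n+\mathbb E_sR+\eta L).\tag{4}$$
Moreover, for every $K\ge1$,
$$\mathbb E_sY_{s+L}\le Kn+1+L(e^{-K}+\eta).\tag{5}$$

*Proof.* At time $s$, choose a set $O^*\subseteq P_s$ of size $\min(X_s,(k+1)L)$. At most $kL$ agents leave during the block. Hence $|O^*\cap P_t|\ge no_t$ throughout the block.

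Let $H_t$ be the subgraph of $G$ on $O^*\cup\{s+1,\dots,t\}$, with the arcs inside $O^*$ replaced by an independent sample. Given $\mathcal F_s$, this is a random digraph with independent arcs on at most $(k+2)L$ vertices. So $e_t=\operatorname{err}(H_t)$ satisfies $\mathbb E_se_t\le\eta$.

Let $B$ be the set of young agents in $P_t$, and let $A=B\cup(O^*\cap P_t)$. The cycles counted by $q_{H_t}(A,B)$ and $q_{H_t}(B,B)$ use no arc inside $O^*$. They are therefore real exchanges for the next arrival.

Given $\mathcal F_t$, let $\alpha_t$ be the probability that period $t+1$ removes an exchange containing an old agent. Let $\beta_t$ be the probability that it removes an exchange of young agents only. Since the policy is greedy,
$$\beta_t\le f(y_t)+e_t,\qquad \alpha_t+\beta_t\ge1-e^{-(y_t+o_t)y_t^{k-2}}-e_t.\tag{6}$$
It follows that $|\beta_t-f(y_t)|\le\alpha_t+e_t$ and
$$\alpha_t\ge e^{-y_t^{k-1}}\big(1-e^{-o_ty_t^{k-2}}\big)-2e_t.\tag{7}$$
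Also $\sum_t\mathbb E_s\alpha_t\le\mathbb E_sR$, where sums run over $s\le t<s+L$.

An all-young exchange of length less than $k$ is removed with probability at most $e_t$. So the expected number of young agents removed, counting the arrival, lies between $k(\beta_t-e_t)$ and $k(\beta_t+\alpha_t)$. Thus
$$\big|\mathbb E[Y_{t+1}-Y_t\mid\mathcal F_t]-(1-kf(y_t))\big|\le2k(\alpha_t+e_t).$$
Since $|V'|\le1$, $|V''|\le1$ and $|Y_{t+1}-Y_t|\le k$, Taylor's theorem gives
$$n\,\mathbb E[V(y_{t+1})-V(y_t)\mid\mathcal F_t]\le-\Gamma(y_t)+2k(\alpha_t+e_t)+k^2/n.$$
We have $V\ge1$ and $V(y_s)=V(0)\le2$. Summing over the block yields
$$\sum_t\mathbb E_s\Gamma(y_t)\le n+2k\,\mathbb E_sR+(2k+k^2)\eta L.\tag{8}$$

Next, there is $c=c(k)>0$ such that
$$c\,o_t\le\Gamma(y_t)+\alpha_t+2e_t.$$
When $|y_t-a|\le a/2$, this follows from (7). Otherwise it holds because $\Gamma(y_t)$ is bounded away from zero and $o_t\le1$. Summing this inequality and using (8) proves (4).

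Finally, $Y$ increases only in periods with no removal, and then it increases by one. When $y_t\ge K$, (6) bounds the probability of this by $e^{-K}+e_t$. Also, $Y_{s+L}$ is at most $Kn+1$ plus the number of increases made from states with $y_t\ge K$. This proves (5). ∎

### Proof of Theorem 1

**Step 1: a second-moment bound.** Choose $K\ge1$ with $e^{-K}\le1/(4C)$, and take $\omega=2C(K+3)$. Let $p$ be small enough that $2\eta\le1/(4C)$.

Suppose $X_s\ge(k+1)L$. Then $o_t=1$ throughout the block, and (4) gives $\mathbb E_sR\ge L/C-n-\eta L$. Since $X_{s+L}-X_s=Y_{s+L}-R$, (5) now gives
$$\mathbb E_s[X_{s+L}-X_s]\le(K+2)n-\frac L{2C}\le-n.$$

We apply the standard exponential drift argument [9]. Put $\xi_j=X_{jL}/n$, $h=2(k+1)\omega$ and $\theta=1/(2h^2)$. The increments of $\xi_j$ are bounded by $h$ in absolute value, and their conditional mean is at most $-1$ when $\xi_j\ge h$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
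$$\mathbb Ee^{\theta\xi_{j+1}}\le(1-\theta/2)\,\mathbb Ee^{\theta\xi_j}+e^{2\theta h}.$$
Hence $\limsup_j\mathbb Ee^{\theta\xi_j}\le2e^{2\theta h}/\theta$. The pool grows by at most $L$ within a block. So there is $C_1=C_1(k)$ such that, for all small $p$,
$$\limsup_{t\to\infty}\mathbb EX_t^2\le C_1^2n^2.\tag{9}$$

**Step 2: concentration.** Now take any $\omega\ge1$ and split time into consecutive blocks of length $L$. Define $y_t$ and $o_t$ using the block with $s\le t<s+L$. Since $R\le X_s$, (4) and (9) give
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E[\Gamma(y_t)+o_t]\le\rho:=C\Big(\frac{1+C_1}\omega+\eta\Big).$$
Fix $\delta\in(0,1)$. If $|X_t/n-a|>2\delta$, then $|y_t-a|>\delta$ or $o_t>\delta$. In either case $\Gamma(y_t)+o_t\ge c_\delta$, where $c_\delta>0$ depends only on $k$ and $\delta$. By Markov's inequality, Cauchy–Schwarz and (9),
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\Big|\frac{X_t}n-a\Big|\le2\delta+(C_1+1)\sqrt{\rho/c_\delta}.$$
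Let $p\to0$, then $\omega\to\infty$, and then $\delta\to0$. ∎

## 5. Clairvoyant policies

### Proof of Theorem 3

We use a weighted first-moment count.

**(a)** A *packing* on $[T]=\{1,\dots,T\}$ is a family $\mathcal C$ of disjoint cycles of length at most $k$ in the complete digraph on $[T]$. It appears in $G$ with probability $p^{\|\mathcal C\|}$, where $\|\mathcal C\|$ is its number of arcs. For $t\le T$, let $N_t=N_t(\mathcal C)$ count the agents in $[t]$ that are not covered by a cycle of $\mathcal C$ contained in $[t]$.

The exchanges that any policy removes by period $T$ form a packing that appears in $G$. For that packing, $N_t\le X_t$ for all $t\le T$.

Fix $\lambda>0$ and define
$$w(z)=\frac{z!}{\lambda^z}\ge e^{-\lambda},\qquad \sigma=\sum_{j=2}^k\lambda^{j-1}p^j,\qquad \psi(z)=\frac{z+1}\lambda+\sigma-1,$$
$$S_T=\sum_{\mathcal C\text{ on }[T]}p^{\|\mathcal C\|}\,w(N_T)\exp\Big(-\sum_{t<T}\psi(N_t)\Big).$$

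Each packing on $[T+1]$ extends a unique packing on $[T]$. Either $T+1$ is left uncovered, or it forms a $j$-cycle with an ordered list of $j-1$ of the $z=N_T$ uncovered agents. Neither choice changes $N_0,\dots,N_T$. The total weight of these extensions is
$$w(z+1)+\sum_{j=2}^{\min(k,z+1)}\frac{z!}{(z-j+1)!}\,p^j\,w(z-j+1)\le w(z)\Big(\frac{z+1}\lambda+\sigma\Big)\le w(z)\,e^{\psi(z)}.$$
Hence $S_{T+1}\le S_T$, and so $S_T\le S_0=1$.

Since $\psi$ is increasing and $w\ge e^{-\lambda}$, every clairvoyant policy satisfies
$$\mathbb E\exp\Big(-\sum_{t<T}\psi(X_t)\Big)\le e^\lambda S_T\le e^\lambda.$$
Jensen's inequality now gives
$$W_T\ge\lambda-\lambda\sigma-1-\lambda^2/T.\tag{10}$$
Take $\lambda=k^{-1/(k-1)}n$. Then $\lambda\sigma=\sum_{j=2}^k(\lambda p)^j=\lambda/k+o(n)$, which proves (a).

**(b)** Here an altruistic donor $0$ has an arc to each agent independently with probability $p$. At any time, the policy may extend a directed path that starts at $0$. The agents added to the path leave the pool.

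Let a packing now consist of disjoint cycles of any length, together with a path from $0$ that is disjoint from them. In the definition of $N_t$, also count as covered the longest initial segment of the path that lies in $\{0\}\cup[t]$.

There is one new kind of extension: append $T+1$ to the path, followed by $j-1\ge0$ uncovered agents. For each $j\ge1$, these extensions have total weight at most $w(z)\lambda^{j-1}p^j$. So (10) holds with
$$\sigma=\sum_{j\ge2}\lambda^{j-1}p^j+\sum_{j\ge1}\lambda^{j-1}p^j.$$
Take $\lambda=(1-\sqrt p)/p$. Then $\lambda\sigma\le2/(1-\lambda p)=2p^{-1/2}$, and (10) gives (b). ∎
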